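# Tight Typing by Power Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kesner and Viso gave tight type systems for call-by-name, call-by-value and the λ!-calculus, and encoded the first two in the third. Their main result is that tight derivations give exactly the numbers of multiplicative and exponential steps to normal form, and the size of that normal form. We give a short proof by collecting the typings of a term in formal power series. Substitution of terms becomes substitution of series, a reduction step removes one factor, and tightness is an evaluation at 0 and 1. Soundness and completeness then follow from one identity. We also prove the typed encodings, after correcting their statements, and show that every tight typing of an encoded term gives the exact measures of its source.

## 1 Introduction

The cost of running a functional program depends on how its arguments are passed. **Call-by-name (CBN)** passes them unevaluated, while **call-by-value (CBV)** passes only values. Both can be expressed in Levy's **call-by-push-value** [18], so it is natural to measure both there. Kesner and Viso [15] do this by means of types. This paper gives a simpler proof that their measures are exact.

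**Quantitative Types.** A non-idempotent intersection type lists the uses of a term with their multiplicities. In a **tight** system, judgements also carry counters, and a condition on the final judgement selects the derivations whose counters are exact. The counters $(m,e,s)$ of [15] stand for the number of multiplicative steps, the number of exponential steps, and the size of the normal form.

**Call-by-push-value.** The common framework is the λ!-calculus [7], a version of the bang calculus [11] with explicit substitutions. The tight systems for CBN, CBV and λ! are called $\mathcal N$, $\mathcal V$ and $\mathcal B$.

**Contributions.** The main theorem of [15] says that, in each system, a term has a tight derivation with counters $(m,e,s)$ if and only if it reaches a clash-free normal form of size $s$ in $m$ multiplicative and $e$ exponential steps. The proof there takes eight lemmas for $\mathcal N$ and eleven for $\mathcal V$, and refers to [7] for $\mathcal B$. It works with deterministic strategies, and then appeals to the fact that all normalising sequences have the same step counts.

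We prove the same theorem for the same systems (Thm. 5 and Cor. 8). After recalling the definitions (Sec. 2 and 3), we treat $\mathcal V$ and $\mathcal B$ together with three lemmas (Sec. 4). Three things shorten the argument.

- Substitution of series preserves sums and products. This replaces the splitting, merging, substitution and anti-substitution of derivations.
- Subject reduction and expansion become one equation, valid for every step and every type. No strategy or confluence argument is needed, and the invariance of step counts is a consequence.
- Restriction to tight contexts also preserves sums and products, so one calculation gives everything needed about normal forms.

The case of $\mathcal N$ follows by translation (Sec. 5 and 6).

The typed translation theorems of [15] are not true exactly as printed. Sec. 6 gives counterexamples and proves corrected statements (Thm. 7 and 10). It also removes the relevance hypothesis from the extraction of CBN and CBV measures out of $\mathcal B$ (Cor. 8 and 11). Our proofs use no result from the literature.

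**Related Work.** Non-idempotent types go back to Gardner [12] for CBN and Ehrhard [10] for CBV, and their use for execution time to de Carvalho [9]. Tightness comes from [1], and the distinction between persistent and consuming rules from [14]. The CBV calculus is from [3]. The type systems and translations below are those of [15], which builds on [7]. Later tight systems [4, 6] concern other calculi, and we know of no other proof for these three.

Reading terms as power series is Girard's idea [13]. It underlies the weighted relational models [17, 16], in which weights can count steps; see [8] for a recent use. Our series are a Boolean version of that idea, applied to the rules of [15]. Subject reduction for arbitrary derivations is familiar from systems that measure length and size together [2, 7]. Regarding dereliction steps as administrative, as we do in Cor. 11, appears in [5].

## 2 Call-by-Name, Call-by-Value and the λ!-Calculus

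CBN and CBV share their syntax:

$$t,u ::= v \mid t\,u \mid t[x\backslash u] \qquad\qquad v ::= x \mid \lambda x.t \qquad\qquad L ::= \Box \mid L[x\backslash u].$$

The terms $v$ are **values**, and the **closure** $t[x\backslash u]$ binds $x$ in $t$. The λ!-calculus adds the **bang** $!t$ and the **dereliction** $\mathrm{der}\,t$. Terms are taken up to renaming of bound variables, and $t\{x\backslash u\}$ is capture-free substitution. We put $I=\lambda z.z$.

Every term has the form $L\langle c\rangle$ with $c$ not a closure. We call $c$ its **core**.

The root steps, all of which avoid capture, are:

$$\begin{array}{lrcl}
(\mathtt{dB}) & L\langle\lambda x.t\rangle\,u &\mapsto& L\langle t[x\backslash u]\rangle\\
(\mathtt{sn}) & t[x\backslash u] &\mapsto& t\{x\backslash u\}\\
(\mathtt{sv}) & t[x\backslash L\langle v\rangle] &\mapsto& L\langle t\{x\backslash v\}\rangle\\
(\mathtt{s!}) & t[x\backslash L\langle !u\rangle] &\mapsto& L\langle t\{x\backslash u\}\rangle\\
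(\mathtt{d!}) & \mathrm{der}\,L\langle !t\rangle &\mapsto& L\langle t\rangle
\end{array}$$

Each calculus closes some of them under its **evaluation contexts**:

$$\begin{array}{lll}
\text{CBN} & \mathtt{dB},\mathtt{sn} & E ::= \Box \mid E\,t \mid \lambda x.E \mid E[x\backslash t]\\
\text{CBV} & \mathtt{dB},\mathtt{sv} & E ::= \Box \mid E\,t \mid t\,E \mid E[x\backslash t] \mid t[x\backslash E]\\
\lambda! & \mathtt{dB},\mathtt{s!},\mathtt{d!} & E ::= \Box \mid E\,t \mid t\,E \mid E[x\backslash t] \mid t[x\backslash E] \mid \lambda x.E \mid \mathrm{der}\,E
\end{array}$$

The $\mathtt{dB}$-steps are **multiplicative** and the others **exponential**. We write $t\twoheadrightarrow^{(m,e)}p$ for a sequence with $m$ steps of the first kind and $e$ of the second. The **size** $|t|$ counts the applications and abstractions in evaluation position, except that in CBV only applications are counted.

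The **clashes** of λ! are the terms

$$L\langle !t\rangle\,u,\qquad t\,L\langle\lambda x.u\rangle,\qquad t[y\backslash L\langle\lambda x.u\rangle],\qquad \mathrm{der}\,L\langle\lambda x.u\rangle.$$

CBN and CBV have none. A **result** is a term with no redex and no clash in evaluation position. Thus a CBV or λ! term is a result exactly when its immediate subterms in evaluation position are results and the following holds at its root.

- **CBV.** In $t\,u$ the core of $t$ is a variable or an application. In $r[x\backslash t]$ it is an application.
- **λ!.** In $t\,u$, $\mathrm{der}\,t$ and $r[x\backslash t]$, the core of $t$ is a variable, an application or a dereliction. In $t\,u$ the core of $u$ is not an abstraction.

The CBN results are the terms $\lambda x_1\dots\lambda x_k.\,y\,t_1\cdots t_l$. The normal form grammars of [15] are these descriptions, sorted by core.

## 3 Tight Type Systems

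The **tight types** are constants: $\mathtt n,\mathtt a$ in $\mathcal N$; $\mathtt n,\mathtt{vl},\mathtt{vr}$ in $\mathcal V$; and $\mathtt n,\mathtt a,\mathtt{vl}$ in $\mathcal B$. A type $\sigma,\tau$ is a tight type, a **multitype** $M=[\sigma_i]_{i\in J}$ (a finite, possibly empty multiset of types), or an arrow $M\to\tau$.

A context $\Gamma$ maps variables to multitypes, almost all of them empty. Contexts are added by pointwise multiset union, and $\Gamma\setminus x$ resets $x$ to $[\,]$. A multitype is tight if its elements are, and a context is tight if its multitypes are. A derivation of $\Gamma\vdash^{(m,e,s)}t:\sigma$ is **tight** if $\Gamma$ and $\sigma$ are.

In every rule, the counters of the conclusion are the sum of those of the premises plus a weight. A blank weight is $(0,0,0)$. System $\mathcal B$ has the following rules.

| Rule | Premises | Conclusion | Weight |
|---|---|---|---|
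| $\mathtt{var_c}$ | | $x:[\sigma]\vdash x:\sigma$ | |
| $\mathtt{abs_c}$ | $\Gamma\vdash t:\tau$ | $\Gamma\setminus x\vdash\lambda x.t:\Gamma(x)\to\tau$ | |
| $\mathtt{abs_p}$ | $\Gamma\vdash t:\tau$, with $\tau$ and $\Gamma(x)$ tight | $\Gamma\setminus x\vdash\lambda x.t:\mathtt a$ | $(0,0,1)$ |
| $\mathtt{bg_c}$ | $(\Gamma_i\vdash t:\sigma_i)_i$ | $\sum_i\Gamma_i\vdash\ !t:[\sigma_i]_i$ | $(0,1,0)$ |
| $\mathtt{bg_p}$ | | $\vdash\ !t:\mathtt{vl}$ | |
| $\mathtt{dr_c}$ | $\Gamma\vdash t:[\sigma]$ | $\Gamma\vdash\mathrm{der}\,t:\sigma$ | |
| $\mathtt{dr_p}$ | $\Gamma\vdash t:\mathtt n$ | $\Gamma\vdash\mathrm{der}\,t:\mathtt n$ | |
| $\mathtt{app_c}$ | $\Gamma\vdash t:M\to\tau$, $\ \Delta\vdash u:M$ | $\Gamma+\Delta\vdash t\,u:\tau$ | $(1,0,0)$ |
| $\mathtt{appt_c}$ | $\Gamma\vdash t:M\to\tau$, $\ \Delta\vdash u:\mathtt n$, $\ M$ tight | $\Gamma+\Delta\vdash t\,u:\tau$ | $(1,0,0)$ |
| $\mathtt{app_p}$ | $\Gamma\vdash t:\mathtt n$, $\ \Delta\vdash u:\mathtt n$ or $\mathtt{vl}$ | $\Gamma+\Delta\vdash t\,u:\mathtt n$ | $(0,0,1)$ |
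| $\mathtt{es_c}$ | $\Gamma\vdash t:\tau$, $\ \Delta\vdash u:\Gamma(x)$ | $(\Gamma\setminus x)+\Delta\vdash t[x\backslash u]:\tau$ | |
| $\mathtt{es_p}$ | $\Gamma\vdash t:\tau$, $\ \Delta\vdash u:\mathtt n$, $\ \Gamma(x)$ tight | $(\Gamma\setminus x)+\Delta\vdash t[x\backslash u]:\tau$ | |

System $\mathcal V$ has $\mathtt{es_c}$, $\mathtt{es_p}$ and the following rules.

| Rule | Premises | Conclusion | Weight |
|---|---|---|---|
| $\mathtt{var^{\mathcal V}_c}$ | | $x:M\vdash x:M$ | $(0,1,0)$ |
| $\mathtt{var_p}$ | | $x:[\mathtt{vr}]\vdash x:\mathtt{vr}$ | |
| $\mathtt{val_p}$, $\mathtt{abs^{\mathcal V}_p}$ | | $\vdash v:\mathtt{vl}$ | |
| $\mathtt{abs^{\mathcal V}_c}$ | $(\Gamma_i\vdash t:\tau_i)_i$ | $\sum_i(\Gamma_i\setminus x)\vdash\lambda x.t:[\Gamma_i(x)\to\tau_i]_i$ | $(0,1,0)$ |
| $\mathtt{app^{\mathcal V}_c}$ | $\Gamma\vdash t:[M\to\tau]$, $\ \Delta\vdash u:M$ | $\Gamma+\Delta\vdash t\,u:\tau$ | $(1,-1,0)$ |
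| $\mathtt{appt^{\mathcal V}_c}$ | $\Gamma\vdash t:[M\to\tau]$, $\ \Delta\vdash u:\mathtt n$, $\ M$ tight | $\Gamma+\Delta\vdash t\,u:\tau$ | $(1,-1,0)$ |
| $\mathtt{app^{\mathcal V}_p}$ | $\Gamma\vdash t:\mathtt n$ or $\mathtt{vr}$, $\ \Delta\vdash u:\mathtt n$ or $\mathtt{vl}$ | $\Gamma+\Delta\vdash t\,u:\mathtt n$ | $(0,0,1)$ |

System $\mathcal N$ has $\mathtt{var_c}$, $\mathtt{abs_c}$, $\mathtt{abs_p}$ and the following rules.

| Rule | Premises | Conclusion | Weight |
|---|---|---|---|
| $\mathtt{app^{\mathcal N}_c}$ | $\Gamma\vdash t:[\sigma_i]_i\to\tau$, $\ (\Delta_i\vdash u:\sigma_i)_i$ | $\Gamma+\sum_i\Delta_i\vdash t\,u:\tau$ | $(1,1,0)$ |
| $\mathtt{app^{\mathcal N}_p}$ | $\Gamma\vdash t:\mathtt n$ | $\Gamma\vdash t\,u:\mathtt n$ | $(0,0,1)$ |
| $\mathtt{es^{\mathcal N}_c}$ | $\Gamma\vdash t:\tau$, $\ (\Delta_i\vdash u:\sigma_i)_i$, $\ \Gamma(x)=[\sigma_i]_i$ | $(\Gamma\setminus x)+\sum_i\Delta_i\vdash t[x\backslash u]:\tau$ | $(0,1,0)$ |

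A derivable context mentions only free variables of the term.

All counters are nonnegative, except that the second counter of $\mathcal V$ ranges over $\mathbb Z$. The positivity lemma of [15] fails: two uses of $\mathtt{appt^{\mathcal V}_c}$ type $f\,(y\,y)\,(y\,y)$ with counters $(2,-1,2)$. We will not need positivity.

## 4 Soundness and Completeness

In this section the system is $\mathcal V$ or $\mathcal B$.

**Series.** Take commuting indeterminates $\mathbf m,\mathbf e,\mathbf s$, and one indeterminate $x_\sigma$ for each variable $x$ and type $\sigma$. For any family $A=(A_\sigma)_\sigma$ and any $M=[\sigma_i]_i$, put $A^M=\prod_iA_{\sigma_i}$. In particular $x^M=\prod_i x_{\sigma_i}$. A context $\Gamma$ with counters $(m,e,s)$ is then the same thing as a monomial

$$\mathbf m^m\,\mathbf e^e\,\mathbf s^s\prod_x x^{\Gamma(x)}\qquad(m,s\in\mathbb N,\ e\in\mathbb Z),$$

and adding contexts and counters amounts to multiplying monomials.

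A **series** is a set of monomials. Sums are unions, $PQ=\{pq\mid p\in P,\ q\in Q\}$, $0=\emptyset$ and $1=\{1\}$. Products distribute over arbitrary sums, and $P+P=P$. Every series has a unique expansion

$$P=\sum_M x^M\,C^x_MP$$

whose **coefficients** $C^x_MP$ do not mention $x$. Substituting a series $A_\sigma$ for each $x_\sigma$ gives

$$P\{x\backslash A\}=\sum_M A^M\,C^x_MP.$$

This operation preserves sums and fixes the series that do not mention $x$. It preserves products, because $A^{M\sqcup M'}=A^MA^{M'}$. If $y\neq x$ and $A$ does not mention $y$, it commutes with $C^y_M$, by uniqueness of the expansion in $y$.

**The Rules as Equations.** Let $⟦t⟧_\sigma$ be the set of monomials of the derivable judgements $\Gamma\vdash^{(m,e,s)}t:\sigma$.

Let $T_\sigma$ be $1$ if $\sigma$ is tight and $0$ otherwise, so that $T^M$ tests whether $M$ is tight. Let $\delta_\tau$ be $1$ if $\tau=\mathtt n$ and $0$ otherwise. The two ways of typing an argument where $M$ is expected are collected in

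$$\mathrm{arg}_M(u)=⟦u⟧_M+T^M⟦u⟧_{\mathtt n}.$$

The following equations transcribe the rules: premises are multiplied, and alternatives are added. Components that are not listed are $0$. In both systems,

$$⟦t[x\backslash u]⟧_\tau=\sum_M C^x_M⟦t⟧_\tau\cdot\mathrm{arg}_M(u).\tag{1}$$

In $\mathcal V$, we use an auxiliary family $F(v)$ for each value:

$$\begin{gathered}
F(x)_\sigma=x_\sigma,\qquad F(\lambda x.t)_{M\to\tau}=C^x_M⟦t⟧_\tau,\\
⟦v⟧_M=\mathbf e\,F(v)^M,\qquad ⟦v⟧_{\mathtt{vl}}=1,\qquad ⟦v⟧_{\mathtt{vr}}=F(v)_{\mathtt{vr}},\\
⟦t\,u⟧_\tau=\mathbf m\,\mathbf e^{-1}\sum_M⟦t⟧_{[M\to\tau]}\,\mathrm{arg}_M(u)+\delta_\tau\,\mathbf s\,(⟦t⟧_{\mathtt n}+⟦t⟧_{\mathtt{vr}})(⟦u⟧_{\mathtt n}+⟦u⟧_{\mathtt{vl}}).
\end{gathered}\tag{2}$$

In $\mathcal B$:

$$\begin{gathered}
⟦x⟧_\sigma=x_\sigma,\qquad ⟦\lambda x.t⟧_{M\to\tau}=C^x_M⟦t⟧_\tau,\qquad ⟦\lambda x.t⟧_{\mathtt a}=\mathbf s\sum_{\tau,M}T_\tau\,T^M\,C^x_M⟦t⟧_\tau,\\
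⟦!t⟧_M=\mathbf e\,⟦t⟧^M,\qquad ⟦!t⟧_{\mathtt{vl}}=1,\qquad ⟦\mathrm{der}\,t⟧_\tau=⟦t⟧_{[\tau]}+\delta_\tau⟦t⟧_{\mathtt n},\\
⟦t\,u⟧_\tau=\mathbf m\sum_M⟦t⟧_{M\to\tau}\,\mathrm{arg}_M(u)+\delta_\tau\,\mathbf s\,⟦t⟧_{\mathtt n}(⟦u⟧_{\mathtt n}+⟦u⟧_{\mathtt{vl}}).
\end{gathered}\tag{3}$$

Once expanded, each summand contains exactly one component of each immediate subterm in evaluation position, possibly under some $C^x_M$. Since $C^x_M$ commutes with multiplication by $w\in\{\mathbf m,\mathbf e,0\}$, evaluation contexts are linear:

$$⟦t⟧=w\,⟦t'⟧\quad\text{implies}\quad ⟦E\langle t\rangle⟧=w\,⟦E\langle t'\rangle⟧.\tag{4}$$

Equations between families are meant componentwise.

**Lemma 1 (Substitution).** *In $\mathcal B$, $⟦t\{x\backslash u\}⟧=⟦t⟧\{x\backslash⟦u⟧\}$. In $\mathcal V$, $⟦t\{x\backslash v\}⟧=⟦t⟧\{x\backslash F(v)\}$.*

*Proof.* We use induction on $t$, choosing bound variables distinct from $x$ and not free in $u$ or $v$. In $\mathcal V$, if $t$ is a value then so is $t\{x\backslash v\}$, and we first prove $F(t\{x\backslash v\})=F(t)\{x\backslash F(v)\}$.

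For a variable $y$, the claims about $⟦y⟧$ in $\mathcal B$ and $F(y)$ in $\mathcal V$ hold by the definition of substitution of series. Every other right-hand side in (1)–(3) is built from families already treated, using sums, products, constants that do not mention $x$, and coefficients $C^y_M$ with $y$ bound. Substitution of series commutes with each of these operations. ∎

**Lemma 2 (Reduction).** *If $t\to t'$, then $⟦t⟧=\mathbf m\,⟦t'⟧$ when the step is multiplicative, and $⟦t⟧=\mathbf e\,⟦t'⟧$ when it is exponential.*

*Proof.* By (4) it suffices to treat root steps. Let $L$ be the list in the redex. Iterating (1) gives an operator $\Lambda$, depending only on $L$, such that $⟦L\langle r\rangle⟧_\sigma=\Lambda(⟦r⟧_\sigma)$ for all $r$ and $\sigma$. It preserves sums, including $0$. It also satisfies $\Lambda(P)\,Q=\Lambda(PQ)$ whenever $Q$ mentions no variable bound by $L$. The factors moved under $\Lambda$ below meet this condition, because root steps avoid capture.

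- $\mathtt{dB}$. Let $f=L\langle\lambda x.t\rangle$. It has neither type $\mathtt n$ nor type $\mathtt{vr}$, so the second summand of $⟦f\,u⟧_\tau$ vanishes. Both $⟦f⟧_{M\to\tau}$ in $\mathcal B$ and $\mathbf e^{-1}⟦f⟧_{[M\to\tau]}$ in $\mathcal V$ equal $\Lambda(C^x_M⟦t⟧_\tau)$. Hence
$$⟦f\,u⟧_\tau=\mathbf m\sum_M\Lambda(C^x_M⟦t⟧_\tau)\,\mathrm{arg}_M(u)=\mathbf m\,\Lambda(⟦t[x\backslash u]⟧_\tau).$$

- $\mathtt{sv}$ and $\mathtt{s!}$. Let $r=L\langle v\rangle$ and $A=F(v)$ in the first case, and $r=L\langle !u\rangle$ and $A=⟦u⟧$ in the second. Since $r$ does not have type $\mathtt n$, we get $\mathrm{arg}_M(r)=\mathbf e\,\Lambda(A^M)$. Hence
$$⟦t[x\backslash r]⟧_\tau=\mathbf e\,\Lambda\Big(\sum_MA^M\,C^x_M⟦t⟧_\tau\Big)=\mathbf e\,\Lambda(⟦t⟧_\tau\{x\backslash A\}),$$
and Lem. 1 applies.

- $\mathtt{d!}$. Since $L\langle !t\rangle$ does not have type $\mathtt n$, we get $⟦\mathrm{der}\,L\langle !t\rangle⟧_\tau=\Lambda(⟦!t⟧_{[\tau]})=\mathbf e\,\Lambda(⟦t⟧_\tau)$. ∎

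**Tightness.** Let $\theta$ substitute $T_\sigma$ for $x_\sigma$, for all variables $x$ at once. It discards the monomials whose context is not tight, and keeps only the counters of the others. Thus

$$\|t\|=\sum_{\sigma\text{ tight}}\theta⟦t⟧_\sigma$$

is the set of all $\mathbf m^m\mathbf e^e\mathbf s^s$ such that $t$ has a tight derivation with counters $(m,e,s)$. The map $\theta$ preserves sums and products, so

$$\theta P=\sum_MT^M\,\theta(C^x_MP).\tag{5}$$

**Example 3.** In $\mathcal V$,

$$⟦x\,y⟧_\tau=\mathbf m\,\mathbf e\sum_Mx_{M\to\tau}\,y^M+\delta_\tau\,\mathbf s\,x_{\mathtt{vr}}.$$

Applying $\theta$ kills the first summand and gives $\|x\,y\|=\mathbf s$. Substituting $F(I)$ for $x$ kills the second and gives $⟦I\,y⟧=\mathbf m\,\mathbf e\,⟦y⟧$.

**Lemma 4 (Results).** *If $p$ is a result, then $\|p\|=\mathbf s^{|p|}$.*

*Proof.* We prove the following table by induction on $p$. Each row covers all tight types and implies the claim.

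| | Core of $p$ | $\theta⟦p⟧_\sigma=\mathbf s^{\lvert p\rvert}$ for | $\theta⟦p⟧_\sigma=0$ for |
|---|---|---|---|
| (a) | application or dereliction | $\mathtt n$ | all other types |
| (b) | variable, in $\mathcal B$ | $\mathtt n,\mathtt a,\mathtt{vl}$ | all other types |
| (c) | variable, in $\mathcal V$ | $\mathtt{vr},\mathtt{vl}$ | $\mathtt n$ and every $[M\to\tau]$ |
| (d) | bang, or abstraction in $\mathcal V$ | $\mathtt{vl}$ | the other tight types |
| (e) | abstraction, in $\mathcal B$ | $\mathtt a$ | the other tight types |

For variables, bangs and CBV abstractions, the entries are read off (2) and (3). The remaining cases use the description of results in Sec. 2.

- $p=\lambda x.t$ in $\mathcal B$. Its only possible tight type is $\mathtt a$, and (5) gives $\theta⟦p⟧_{\mathtt a}=\mathbf s\,\|t\|=\mathbf s^{1+|t|}$.
- $p=t[x\backslash u]$. Then $u$ is in row (a) or (b), so $\theta\,\mathrm{arg}_M(u)=T^M\mathbf s^{|u|}$. By (1) and (5), $\theta⟦p⟧=\mathbf s^{|u|}\,\theta⟦t⟧$, and $p$ has the same core as $t$.
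- $p=t\,u$. Then $t$ is in row (a), (b) or (c), so $\theta$ kills the first summand. As $u$ is not in row (e), the second summand becomes $\delta_\tau\,\mathbf s\,\mathbf s^{|t|}\,\mathbf s^{|u|}$.
- $p=\mathrm{der}\,t$. Then $t$ is in row (a) or (b), so $\theta⟦p⟧_\tau=\delta_\tau\,\mathbf s^{|t|}$. ∎

**Theorem 5 (Soundness and Completeness).** *In $\mathcal V$ and in $\mathcal B$, a term $t$ has a tight derivation with counters $(m,e,s)$ if and only if $t\twoheadrightarrow^{(m,e)}p$ for some result $p$ with $|p|=s$.*

*Proof.* If $t\twoheadrightarrow^{(i,j)}p$ and $p$ is a result, Lem. 2 and 4 give

$$\|t\|=\mathbf m^i\,\mathbf e^j\,\mathbf s^{|p|}.\tag{6}$$

This proves completeness. The right-hand side is a single monomial, so soundness follows too, once we know that a tightly typable term reaches some result.

Let $t$ have a derivation with counters $(m,e,s)$. By Lem. 2, if $t\twoheadrightarrow^{(i,j)}t'$ then $t'$ has one with counters $(m-i,e-j,s)$. Hence $i\le m$, and in $\mathcal B$ also $j\le e$. In CBV, each $\mathtt{sv}$-step lowers the number of closures outside abstractions, since a value has no such closure. So exponential steps alone cannot go on forever. In both calculi, therefore, every reduction from $t$ terminates.

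Let $p$ be a normal form of $t$. By Lem. 2 it is typable. Equations (1) and (3) give $⟦c⟧=0$ for each of the four kinds of clash $c$. By (4), $p$ has no clash in evaluation position, so it is a result. ∎

Identity (6) also shows that all reductions from $t$ to a result have the same step counts.

## 5 Untyped Translations

The CBN translation into λ! is

$$x^{\mathsf N}=x,\qquad(\lambda x.t)^{\mathsf N}=\lambda x.t^{\mathsf N},\qquad(t\,u)^{\mathsf N}=t^{\mathsf N}\,!u^{\mathsf N},\qquad(t[x\backslash u])^{\mathsf N}=t^{\mathsf N}[x\backslash !u^{\mathsf N}].$$

The CBV translation is

$$v^{\mathsf V}=\ !v^\circ,\qquad(t\,u)^{\mathsf V}=t^{\mathsf h}\,u^{\mathsf V},\qquad(t[x\backslash u])^{\mathsf V}=t^{\mathsf V}[x\backslash u^{\mathsf V}],$$

where $x^\circ=x$ and $(\lambda x.t)^\circ=\lambda x.t^{\mathsf V}$. The **head** $t^{\mathsf h}$ is $L^{\mathsf V}\langle v^\circ\rangle$ if $t=L\langle v\rangle$, and $\mathrm{der}\,t^{\mathsf V}$ otherwise. Lists are translated argument by argument.

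**Lemma 6 (Simulation).**

1. *The steps from $t^{\mathsf N}$ are exactly the translations of the CBN steps from $t$, with the same kinds. Moreover $|t^{\mathsf N}|=|t|$, and $t^{\mathsf N}$ is a result if and only if $t$ is.*
2. *The CBV translation sends root steps to root steps of the same kind, and results to results of the same size.*

*Proof.* 1. The translation commutes with substitution. The evaluation positions of $t^{\mathsf N}$ are those of $t$ together with the banged arguments, which have size $0$ and are not redexes. At a position of $t$, the translation has a $\mathtt{dB}$- or $\mathtt{s!}$-redex exactly when $t$ has a $\mathtt{dB}$- or $\mathtt{sn}$-redex respectively, and the reducts correspond. There is no clash, since every argument is a bang and no translated term has a bang as its core.

2\. Substituting a value does not change whether a core is a value. Induction on $t$ therefore gives $(t\{x\backslash v\})^{\mathsf V}=t^{\mathsf V}\{x\backslash v^\circ\}$. The two CBV redexes translate to $L^{\mathsf V}\langle\lambda x.t^{\mathsf V}\rangle\,u^{\mathsf V}$ and $t^{\mathsf V}[x\backslash L^{\mathsf V}\langle !v^\circ\rangle]$, which contract to the translations of their reducts.

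The core of $t^{\mathsf V}$ is a bang if that of $t$ is a value, and an application otherwise. Consider the evaluation positions of a translated result. Each closure argument has an application as its core. Each head is either $L^{\mathsf V}\langle x\rangle$ or the dereliction of a term whose core is an application. No abstraction occurs. So the conditions of Sec. 2 hold, and both sizes count the same applications. ∎

## 6 Typed Translations

**Call-by-Name.** The types of $\mathcal N$ are those of $\mathcal B$ that do not contain $\mathtt{vl}$. In [15] the target derivation is required to avoid $\mathtt{vl}$ altogether. This is slightly too strict, since $x:[\mathtt n]\vdash x\,!y:\mathtt n$ needs the premise $!y:\mathtt{vl}$. We allow that use. The converse needs no restriction at all.

**Theorem 7.** *For $\Gamma$ and $\sigma$ without $\mathtt{vl}$, the judgement $\Gamma\vdash^{(m,e,s)}t:\sigma$ is derivable in $\mathcal N$ if and only if $\Gamma\vdash^{(m,e,s)}t^{\mathsf N}:\sigma$ is derivable in $\mathcal B$. The latter derivation can be chosen so that $\mathtt{vl}$ occurs only as the type concluded by $\mathtt{bg_p}$.*

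*Proof.* The bangs of $t^{\mathsf N}$ are exactly the arguments of its applications and closures, and a bang never has type $\mathtt n$. So a derivation for $t^{\mathsf N}$ uses neither $\mathtt{appt_c}$ nor $\mathtt{es_p}$. Apart from $\mathtt{var_c}$, $\mathtt{abs_c}$ and $\mathtt{abs_p}$, it consists of the blocks

$$\mathtt{bg_c}\text{ above }\mathtt{app_c},\qquad \mathtt{bg_p}\text{ above }\mathtt{app_p},\qquad \mathtt{bg_c}\text{ above }\mathtt{es_c}.$$

These blocks have the premises, conclusions and weights of $\mathtt{app^{\mathcal N}_c}$, $\mathtt{app^{\mathcal N}_p}$ and $\mathtt{es^{\mathcal N}_c}$. Expanding those rules into blocks proves the forward direction and the last sentence.

Conversely, contract the blocks and replace each remaining $\mathtt{vl}$ by $\mathtt n$. Every rule stays valid, because no rule of $\mathcal N$ mentions $\mathtt{vl}$ and the replacement preserves tightness. ∎

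**Corollary 8.** *Thm. 5 holds for $\mathcal N$ and CBN. Moreover, the tight derivations of $t$ in $\mathcal N$ and of $t^{\mathsf N}$ in $\mathcal B$ have the same counters.*

*Proof.* Both transformations above preserve tightness and counters, and the second applies to every derivation for $t^{\mathsf N}$. Now use Thm. 5 for $\mathcal B$ and Lem. 6(1). ∎

**Call-by-Value.** The translation $\sigma^{\mathsf V}$ of a type replaces each occurrence of $\mathtt{vr}$ by $\mathtt n$ if that occurrence is an element of a multitype, and by $[\mathtt n]$ otherwise. In the other direction, for a type $\tau$ of $\mathcal B$ without $\mathtt a$, let $\tau^\sharp$ replace by $\mathtt{vr}$ each occurrence of $\mathtt n$ that is an element of a multitype. Both maps extend to contexts and preserve tightness of multitypes, and $(\tau^\sharp)^{\mathsf V}=\tau$.

Following [15], a derivation $\Psi$ in $\mathcal B$ is **relevant** if it does not contain $\mathtt a$ and uses $\mathtt{dr_c}$ only on types $[M\to\tau]$. Let $d(\Psi)$ be its number of $\mathtt{dr_c}$ rules.

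For a derivation $\Phi$ in $\mathcal V$, the cost $\varepsilon(\Phi)$ of translating it, as defined in [15], is the sum of:

- $+1$ for each $\mathtt{var_p}$;
- $-1$ for each $\mathtt{app^{\mathcal V}_p}$ whose function has a value as its core;
- $+1$ for each $\mathtt{app^{\mathcal V}_c}$ or $\mathtt{appt^{\mathcal V}_c}$ whose function does not.

**Example 9.** Both directions of the CBV translation theorem in [15] need correcting.

1. The forward direction asserts that the target derivation is relevant. In $\mathcal V$ we have $y:[\mathtt{vr}]\vdash(I\,y)\,x:\mathtt n$, with $I\,y:\mathtt{vr}$. The translated term is $\mathrm{der}((\lambda z.!z)\,!y)\,!x$. Under $y:[\mathtt n]$, the only type of $(\lambda z.!z)\,!y$ is $[\mathtt n]$. So $\mathtt{dr_c}$ must be used on $[\mathtt n]$, and no target derivation is relevant.

2. The converse allows any preimage of the target context. Its source counter is $e'-d(\Psi)$, where $e'$ is the target counter, plus one for each $\mathtt{app_p}$ whose source function has a value as its core. Take the relevant derivation of $x:[\mathtt n]\vdash^{(0,0,1)}x\,!y:\mathtt n$. Under the preimage $x:[\mathtt n]$, the term $x\,y$ is untypable in $\mathcal V$. Under the other preimage $x:[\mathtt{vr}]$, its second counter is $0$ by Ex. 3, whereas the formula gives $1$.

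We therefore drop the condition on $\mathtt{dr_c}$ from the first conclusion. In the second, we specify the preimage and drop the extra summand.

**Theorem 10.**

1. *If $\Phi$ derives $\Gamma\vdash^{(m,e,s)}t:\sigma$ in $\mathcal V$, then $\Gamma^{\mathsf V}\vdash^{(m,\,e+\varepsilon(\Phi),\,s)}t^{\mathsf V}:\sigma^{\mathsf V}$ has a derivation in $\mathcal B$ that does not contain $\mathtt a$.*
2. *If $\Psi$ is a relevant derivation of $\Delta\vdash^{(m,e',s)}t^{\mathsf V}:\tau$, then $\Delta^\sharp\vdash^{(m,\,e'-d(\Psi),\,s)}t:\tau^\sharp$ is derivable in $\mathcal V$.*

*Proof.* A derivation of $r^{\mathsf V}:[\rho]$ yields one of $r^{\mathsf h}:\rho$ in the same context, by an operation we call *opening*.

- If the core of $r$ is a value, delete the one-premise $\mathtt{bg_c}$ at the core. The closure rules below it stay valid, since they pass on the type of their body. The second counter drops by $1$.
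- Otherwise, append $\mathtt{dr_c}$. The counters do not change.

Conversely, every derivation of $r^{\mathsf h}:\rho$ arises by opening, unless it ends with $\mathtt{dr_p}$.

1\. Replace each rule of $\Phi$ as in the table. The last column is the exponential weight of the replacement minus that of the rule. Where it has two entries, the first is for a function whose core is a value.

| Rule of $\mathcal V$ | Replacement in $\mathcal B$ | Difference |
|---|---|---|
| $\mathtt{var_p}$ | $\mathtt{var_c}$ at $\mathtt n$, then $\mathtt{bg_c}$ | $+1$ |
| $\mathtt{val_p}$, $\mathtt{abs^{\mathcal V}_p}$ | $\mathtt{bg_p}$ | $0$ |
| $\mathtt{var^{\mathcal V}_c}$, $\mathtt{abs^{\mathcal V}_c}$ | one $\mathtt{var_c}$ or $\mathtt{abs_c}$ per element, then $\mathtt{bg_c}$ | $0$ |
| $\mathtt{es_c}$, $\mathtt{es_p}$ | the same rule | $0$ |
| $\mathtt{app^{\mathcal V}_c}$, $\mathtt{appt^{\mathcal V}_c}$ | opening, then $\mathtt{app_c}$ or $\mathtt{appt_c}$ | $0$ or $+1$ |
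| $\mathtt{app^{\mathcal V}_p}$, function of type $\mathtt{vr}$ | opening, then $\mathtt{app_p}$ | $-1$ or $0$ |
| $\mathtt{app^{\mathcal V}_p}$, function of type $\mathtt n$ | $\mathtt{dr_p}$, then $\mathtt{app_p}$ | $0$ |

In the last row the head is a dereliction, because a term whose core is a value never has type $\mathtt n$ in $\mathcal V$. The differences add up to $\varepsilon(\Phi)$, and the other two counters are unchanged.

2\. We use induction on $t$. If $t$ is a value, then $\Psi$ ends with $\mathtt{bg_p}$ or $\mathtt{bg_c}$. Since $\mathtt a$ is absent, the premises of $\mathtt{bg_c}$ all end with $\mathtt{var_c}$ or all end with $\mathtt{abs_c}$. So for values and closures it suffices to read rows two to four backwards, applying the induction hypothesis to the subterms.

Let $t=r\,u$. The induction hypothesis applies to the premise for $u^{\mathsf V}$. The other premise is $r^{\mathsf h}:\rho$, where $\rho$ is an arrow or $\mathtt n$. If it ends with $\mathtt{dr_p}$, then $r:\mathtt n$ by induction, and $\mathtt{app^{\mathcal V}_p}$ concludes.

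Otherwise, undo the opening. This preserves relevance. It either adds a $\mathtt{bg_c}$ or removes a $\mathtt{dr_c}$, so it raises $e'-d$ by one. By induction, $r$ has type $[\rho]^\sharp$.

- If $\rho$ is an arrow, conclude with $\mathtt{app^{\mathcal V}_c}$ or $\mathtt{appt^{\mathcal V}_c}$, whose weight removes the extra unit.
- If $\rho=\mathtt n$, relevance excludes $\mathtt{dr_c}$, so the core of $r$ is a value. It has type $[\mathtt{vr}]$, so it is a variable typed by $\mathtt{var^{\mathcal V}_c}$. Replace that axiom by $\mathtt{var_p}$. This keeps the context, removes the extra unit and gives $r:\mathtt{vr}$. Conclude with $\mathtt{app^{\mathcal V}_p}$. ∎

If $\Phi$ is tight and $\sigma\ne\mathtt{vr}$, its translation is tight. By Thm. 5, $t^{\mathsf V}$ then reaches a result of size $s$ in $m$ multiplicative and $e+\varepsilon(\Phi)$ exponential steps. In the other direction, series let us extract the CBV measures from any tight derivation, relevant or not.

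**Corollary 11.** *A CBV term $t$ satisfies $t\twoheadrightarrow^{(m,e)}p$ for a result $p$ of size $s$ if and only if $t^{\mathsf V}$ has a tight derivation $\Psi$ in $\mathcal B$ with counters $(m,\,e+d(\Psi),\,s)$.*

*Proof.* Give $\mathtt{dr_c}$ the weight $(0,-1,0)$, and mark the resulting series with a prime. This subtracts $d(\Psi)$ from the second counter of each $\Psi$. By Thm. 5, we must show that $\|t^{\mathsf V}\|'=\|t\|$.

The only change in (3) is a factor $\mathbf e^{-1}$ on the first summand for $\mathrm{der}$. The proofs of Lem. 1, 2 and 4 are unaffected, except that a $\mathtt{d!}$-step now has factor $1$. Hence $⟦r^{\mathsf h}⟧'=⟦\mathrm{der}\,r^{\mathsf V}⟧'$ for every $r$, and so

$$⟦(r\,u)^{\mathsf V}⟧'=⟦(\mathrm{der}\,r^{\mathsf V})\,u^{\mathsf V}⟧'.$$

The map $t\mapsto⟦t^{\mathsf V}⟧'$ therefore satisfies (4) for CBV contexts. By Lem. 6(2), it satisfies Lem. 2 for CBV steps, and $\|p^{\mathsf V}\|'=\mathbf s^{|p|}$ for every CBV result $p$.

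If $t$ reaches a result, both $\|t^{\mathsf V}\|'$ and $\|t\|$ thus equal the monomial in (6). If it does not, both are $0$, since the CBV termination argument in Thm. 5 uses only Lem. 2 and the nonnegativity of the first counter. ∎

## 7 Conclusion

The exactness of $\mathcal V$ and $\mathcal B$ comes down to the identity $\|t\|=\mathbf m^m\mathbf e^e\mathbf s^{|p|}$, and that of $\mathcal N$ follows by translation. Reduction is handled by identities of series that hold for all types and contexts. Tightness of a derivation matters only at the end, when the series of a result is evaluated.

The argument uses two features of the rules: they are built from sums, products and coefficients, and they are linear in evaluation positions. It would be interesting to adapt it to calculi that substitute one occurrence at a time, such as useful CBV [6].

## References

1. B. Accattoli, S. Graham-Lengrand, D. Kesner. Tight typings and split bounds. ICFP 2018. arXiv:1807.02358.
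2. B. Accattoli, G. Guerrieri. The theory of call-by-value solvability. ICFP 2022. arXiv:2207.08697.
3. B. Accattoli, L. Paolini. Call-by-value solvability, revisited. FLOPS 2012.
4. S. Alves, D. Kesner, M. Ramos. Quantitative global memory. WoLLIC 2023. arXiv:2303.08940.
5. V. Arrial, G. Guerrieri, D. Kesner. The benefits of diligence. IJCAR 2024.
6. P. Barenbaum, D. Kesner, M. Milicich. A quantitative interpretation of useful call-by-value. arXiv:2610.40154, 2026.
7. A. Bucciarelli, D. Kesner, A. Ríos, A. Viso. The bang calculus revisited. *Information and Computation* 293:105047, 2023. arXiv:2002.04011.
8. U. Dal Lago, G. Fiorillo, P. Pistone. On higher-order probabilistic verification via the weighted relational model of linear logic. arXiv:2604.27986, 2026.
9. D. de Carvalho. Execution time of λ-terms via denotational semantics and intersection types. *Mathematical Structures in Computer Science* 28(7), 2018. arXiv:0905.4251.
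10. T. Ehrhard. Collapsing non-idempotent intersection types. CSL 2012.
11. T. Ehrhard, G. Guerrieri. The bang calculus: an untyped lambda-calculus generalizing call-by-name and call-by-value. PPDP 2016.
12. P. Gardner. Discovering needed reductions using type theory. TACS 1994.
13. J.-Y. Girard. Normal functors, power series and λ-calculus. *Annals of Pure and Applied Logic* 37(2):129–177, 1988.
14. D. Kesner, P. Vial. Consuming and persistent types for classical logic. LICS 2020.
15. D. Kesner, A. Viso. Encoding tight typing in a unified framework. CSL 2022, LIPIcs 216, 27:1–27:20. Our comments refer to the full version, arXiv:2105.00564.
16. J. Laird, G. Manzonetto, G. McCusker, M. Pagani. Weighted relational models of typed lambda-calculi. LICS 2013, 301–310.
17. F. Lamarche. Quantitative domains and infinitary algebras. *Theoretical Computer Science* 94(1):37–62, 1992.
18. P. B. Levy. Call-by-push-value: decomposing call-by-value and call-by-name. *Higher-Order and Symbolic Computation* 19(4), 2006.
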